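\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\numberwithin{equation}{section}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dens}{\operatorname{dens}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\R}{\mathbb R}

\begin{document}

\title[Banach manifolds of arbitrary density]
{Open embeddings and smooth classification of Banach manifolds of arbitrary density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be an infinite-dimensional Banach space, separable or not, with $C^k$ partitions of unity and a fundamental biorthogonal system. We prove that a connected paracompact $C^k$ manifold modelled on $X$ is $C^k$ diffeomorphic to an open subset of $X$ if and only if it is parallelizable, and that two parallelizable manifolds are diffeomorphic if and only if they are homotopy equivalent. Moreover, every homeomorphism between such manifolds can be finely approximated by diffeomorphisms. In particular, the open embedding and classification theorems of Burghelea--Kuiper, Moulis and Eells--Elworthy hold for all nonseparable Hilbert manifolds. As consequences we obtain (1) a characterization of the closed sets which can be deleted by diffeomorphisms close to the identity, and (2) the approximation of continuous mappings by smooth open embeddings.
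\end{abstract}

\maketitle

\section{Introduction and main results}

The theorems of Burghelea and Kuiper \cite{BK}, Moulis \cite{Moulis}, and Eells and Elworthy \cite{EE} state that every separable $C^\infty$ manifold modelled on $\ell_2$ is diffeomorphic to an open subset of $\ell_2$, and that two such manifolds are diffeomorphic as soon as they are homotopy equivalent. These results are closely tied to the problem of approximation by smooth mappings with no critical points. An open embedding is a mapping without critical points of the most special kind, and the usual way of removing a set of critical points $Z$ is to compose with a diffeomorphism of $M$ onto $M\setminus Z$ which is close to the identity.

In this paper we prove the open embedding and classification theorems without any separability assumption, for parallelizable manifolds modelled on a large class of smooth Banach spaces. The class contains all Hilbert spaces and, for the order of smoothness $C^1$, all reflexive spaces. We also control the diffeomorphisms: they can be chosen as close as we wish to any given homeomorphism. This turns the main theorems of infinite-dimensional topology into theorems about smooth mappings. Two instances are given below, one on deleting closed sets and one on approximation by open embeddings.

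Let us describe the earlier work. Eells and Elworthy \cite{EE} proved the open embedding theorem for separable parallelizable $C^\infty$ manifolds whose model has a Schauder basis and is $C^\infty$ smooth, and Elworthy \cite{Elworthy} developed the corresponding classification theory. Burghelea and Henderson \cite{BH} compared homeomorphisms and diffeomorphisms of separable Hilbert manifolds up to isotopy. This theory rests on Morse functions, on Fredholm mappings and Smale's version of Sard's theorem, and on exhaustions by countably many finite-dimensional submanifolds. In the topological category separability was removed long ago \cite{HS, Tor}. To our knowledge, the smooth open embedding and classification theorems were not known for any nonseparable model, not even for a Hilbert space.

Approximation by mappings with no critical points was established by Azagra and Cepedello Boiso \cite{AC} on separable Hilbert manifolds, and by H\'ajek and Johanis \cite{HJ} on separable smooth spaces containing $c_0$. Azagra and Jim\'enez-Sevilla \cite{AJ} obtained it for real functions on separable spaces with a smooth and locally uniformly rotund norm. Vector-valued and nonseparable versions are due to Azagra, Dobrowolski and Garc\'{\i}a-Bravo \cite{ADG} and to Azagra, Garc\'{\i}a-Bravo and Jim\'enez-Sevilla \cite{AGJ}. It is pointed out in \cite{ADG} that the classification theorems are of no help in these problems, because they give no control of the diffeomorphisms. Deleting diffeomorphisms close to the identity were constructed by West \cite{West} for closed locally compact sets, and in \cite{ADG} for closed sets locally contained in graphs of infinite codimension.

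Our Banach spaces are real, $k\in\mathbb N\cup\{\infty\}$, and manifolds are Hausdorff, paracompact and without boundary. A manifold modelled on $X$ is \emph{parallelizable} if its tangent bundle is topologically trivial, that is, if there are isomorphisms $\omega_x:T_xM\to X$ depending continuously on $x$. Two mappings $f,g$ are \emph{$\mathcal V$-close}, where $\mathcal V$ is an open cover of the target, if for each $x$ some member of $\mathcal V$ contains $f(x)$ and $g(x)$. A biorthogonal system $\{x_\gamma,x_\gamma^*\}_{\gamma\in\Gamma}$ in $X$ is \emph{fundamental} if the linear span of the $x_\gamma$ is dense.

\begin{thm}\label{main}
Let $X$ be an infinite-dimensional Banach space with $C^k$ partitions of unity and a fundamental biorthogonal system. Let $M$ and $N$ be connected parallelizable $C^k$ manifolds modelled on $X$. Then:
\begin{enumerate}
\item $M$ is $C^k$ diffeomorphic to an open subset of $X$;
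\item every homotopy equivalence from $M$ to $N$ is homotopic to a $C^k$ diffeomorphism;
\item for every homeomorphism $h:M\to N$ and every open cover $\mathcal V$ of $N$ there is a $C^k$ diffeomorphism from $M$ onto $N$ which is $\mathcal V$-close to $h$.
\end{enumerate}
\end{thm}

The proof has three ingredients: \emph{i)} flows which shrink tubes onto closed subspaces, and which record the points of a subspace as directions in the quotient; \emph{ii)} an infinite back-and-forth construction, in the spirit of Mazur \cite{Mazur}, in which each point is moved a bounded number of times; and \emph{iii)} cutoff functions with arbitrarily small derivative, defined after winding the manifold around a torus. The last idea is adapted from the holonomic approximation of Eliashberg and Mishachev \cite{EM}.

We use the following results of infinite-dimensional topology (see \cite{BP, Sakai} for expositions). In (T2) and (T3), $M$ and $N$ are connected topological manifolds modelled on the same infinite-dimensional Banach space $X$.
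\begin{itemize}
\item[(T1)] Infinite-dimensional Banach spaces of the same density are homeomorphic (Kadec, Toru\'nczyk \cite{Tor}). The unit sphere of such a space is homeomorphic to a closed hyperplane (see \cite{BP}), hence to the space.
\item[(T2)] $M$ is homeomorphic to an open subset of $X$. Every homotopy equivalence $M\to N$ is homotopic to a homeomorphism. Every continuous mapping $M\to N$ is $\mathcal V$-close to an open topological embedding, for any open cover $\mathcal V$ of $N$ (Henderson and Schori \cite{HS}, together with (T1)).
\item[(T3)] If $Z$ is a $Z$-set in $M$, then for every open cover $\mathcal V$ of $M$ there is a homeomorphism of $M$ onto $M\setminus Z$ which is $\mathcal V$-close to the identity \cite{AHW, Cutler, Chapman}.
\end{itemize}
Here a closed set $Z\subset M$ is a \emph{$Z$-set} if every continuous mapping of a finite-dimensional cube into $M$ is a uniform limit of continuous mappings into $M\setminus Z$.

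\begin{ex}
Every weakly compactly generated space has a fundamental biorthogonal system \cite{HMVZ}, and it has $C^k$ partitions of unity if it has a $C^k$ bump function \cite[Chapter VIII]{DGZ}. So Theorem \ref{main} applies to all separable spaces with a $C^k$ bump function, to all reflexive spaces with $k=1$, and to $c_0(\Gamma)$ with $k=\infty$. It applies to $\ell_p(\Gamma)$ and $L_p(\mu)$, $1<p<\infty$, with $k$ the order of smoothness of the norm.
\end{ex}

For Hilbert spaces no assumption on the tangent bundle is needed.

\begin{cor}\label{hilbert}
Let $H$ be any infinite-dimensional Hilbert space. Every connected $C^k$ manifold modelled on $H$ is $C^k$ diffeomorphic to an open subset of $H$, and two such manifolds are $C^k$ diffeomorphic if and only if they are homotopy equivalent. Every connected topological manifold modelled on $H$ has a $C^\infty$ structure, which is unique up to diffeomorphisms arbitrarily close to the identity.
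\end{cor}
\begin{proof}
The general linear group of $H$ is contractible \cite{Kuiper, Illusie}, so all these manifolds are parallelizable. A $C^\infty$ structure exists by (T2), and the rest is Theorem \ref{main}.
\end{proof}

\begin{cor}[Diffeomorphically negligible sets]\label{negligible}
Let $M$ be as in Theorem \ref{main} and let $Z\subset M$ be closed. The following are equivalent:
\begin{enumerate}
\item $Z$ is a $Z$-set;
\item for every open cover $\mathcal V$ of $M$ there is a $C^k$ diffeomorphism of $M$ onto $M\setminus Z$ which is $\mathcal V$-close to the identity.
\end{enumerate}
\end{cor}
\begin{proof}
If (2) holds, compose mappings of cubes with these diffeomorphisms to get (1). If (1) holds, apply (T3) to a star refinement of $\mathcal V$, and approximate the resulting homeomorphism by Theorem \ref{main}(3).
\end{proof}

The diffeomorphisms of \cite{ADG} can also be taken to be the identity off a given neighborhood of $Z$. We do not claim this for general $Z$-sets.

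\begin{cor}[Approximation by open embeddings]\label{embeddings}
Let $M$, $N$ be as in Theorem \ref{main}. For every continuous $f:M\to N$ and every open cover $\mathcal V$ of $N$ there is a $C^k$ diffeomorphism of $M$ onto an open subset of $N$ which is $\mathcal V$-close to $f$.
\end{cor}
\begin{proof}
Approximate $f$ by an open topological embedding $h$, using (T2), and apply Theorem \ref{main}(3) to $h:M\to h(M)$.
\end{proof}

If $T:X\to F$ is a bounded linear surjection, every continuous $f:M\to F$ lifts continuously to $X$ by the Bartle--Graves theorem. So $f$ is a uniform limit of mappings $T\circ\Phi$, where $\Phi:M\to X$ is a $C^k$ open embedding. These mappings have no critical points; in fact each is linear in a single global chart.

\begin{rem}
\hfill{ }
\begin{enumerate}
\item Parallelizability is clearly necessary in Theorem \ref{main}(1). Partitions of unity are necessary in (3), even for $M=N=X$. Indeed, write $X=X_0\oplus\R$. Approximating the homeomorphisms $(z,t)\mapsto(z,t+f(z))$ shows that continuous functions on $X_0$ are uniform limits of $C^k$ functions. Then $X_0$, and hence $X$, has $C^k$ partitions of unity \cite[Chapter VIII]{DGZ}.
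\item Wang \cite{Wang} has recently shown that diffeomorphic open subsets of a Hilbert space are real-analytically equivalent. By Corollary \ref{hilbert}, the same is then true of homotopy equivalent connected open subsets.
\end{enumerate}
\end{rem}

\section{Proof of Theorem \ref{main}}

A fundamental biorthogonal system in $X$ is indexed by a set $\Gamma$ of cardinality $\dens X$. Split $\Gamma$ into sets $\Gamma_1,\Gamma_2,\dots$ of that same cardinality, and let $E_n$ be the closed span of $\{x_\gamma:\gamma\in\Gamma_1\cup\dots\cup\Gamma_n\}$. Then
\begin{equation}\label{chain}
E_1\subset E_2\subset\cdots,\qquad \overline{\textstyle\bigcup_nE_n}=X,\qquad \dens E_n=\dens(E_{n+1}/E_n)=\dens X,
\end{equation}
and all these spaces are infinite-dimensional. By (T1), the space $X$, the spaces $E_n$ and the unit spheres $\Sigma_n$ of $E_{n+1}/E_n$ are all homeomorphic.

Manifolds modelled on $X$, or on a closed subspace of $X$, have $C^k$ partitions of unity. On them we freely use $C^k$ Urysohn functions, and the approximation of continuous mappings into a Banach space by $C^k$ mappings within a positive continuous function. We also use Dugundji's extension theorem and the Bartle--Graves theorem in the following form \cite{Michael}: for $c>1$, a quotient mapping $q:X\to X/E$ has a continuous, positively homogeneous right inverse $s$ with $\|s(\xi)\|\le c\|\xi\|$.

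\medskip

A \emph{domain over $X$} is a manifold $M$ together with a $C^k$ local diffeomorphism $\Psi:M\to X$. An open subset of $X$ is a domain, $\Psi$ being the inclusion. Let $\varrho(x,x')\in[0,\infty]$ be the infimum of the lengths of $\Psi\circ\gamma$ over the paths $\gamma$ from $x$ to $x'$. This metric induces the topology of $M$, and $\Psi$ is $1$-Lipschitz. An open ball $B(x,t)$ is \emph{flat} if $\Psi$ maps it isometrically onto the ball $B(\Psi x,t)$ of $X$. Small balls are flat.

A function on a metric space is \emph{slow} if it has values in $(0,1]$ and is $\frac1{100}$-Lipschitz. A positive continuous function $\mu_0$ on a closed subset $K$ has a slow minorant defined on the whole space, namely $\min\{1,\inf_{y\in K}(\mu_0(y)+\varrho(\cdot,y)/100)\}$. Consequently, if a condition on pairs $(x,x')\in K\times M$ holds in a neighborhood of the diagonal, there is a slow $\mu$ such that it holds whenever $\varrho(x,x')\le\mu(x)$.

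A \emph{gauge} on a domain is a slow function $\delta$ for which all the balls $B(x,100\delta(x))$ are flat. Given an open cover, there is a gauge such that each closed ball $\overline B(x,50\delta(x))$ lies in a member of the cover. To see this, let $100\delta(x)$ be the supremum of the $t\le100$ for which $B(x,t)$ is flat and lies in a member. A closed set on which a gauge is bounded away from zero is complete.

By means of $D\Psi$, we regard $C^k$ mappings $V:M\to X$ as vector fields on $M$. If $V$ is bounded and its support is complete, its flow is defined for all times and consists of $C^k$ diffeomorphisms. A $C^k$ diffeomorphism of $M$ is \emph{admissible} if it maps $\Psi^{-1}(E_l)$ onto itself for all large $l$. The admissible diffeomorphisms form a group, which contains the flows of complete fields with values in some $E_n$.

\medskip

Fix $n$, and write $E=E_n$, $\Sigma=\Sigma_n$ and $Q=X/E$. Let $q:X\to Q$ be the quotient mapping, let $s$ be a right inverse as above with $c=2$, and put
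$$r(x)=x-s(qx)\in E,\qquad d(x)=\|qx\|=\dist(x,E).$$
On a domain we write $q(x)$, $r(x)$, $d(x)$ for $q(\Psi x)$, $r(\Psi x)$, $d(\Psi x)$. Let $\zeta$ be a slow function on $E$; unless it is specified, $\zeta=1$. Choose a $C^k$ mapping $R:\{d>0\}\to E$ with $\|R-r\|\le d\cdot(\zeta\circ r)$. Then $\|R-\Psi\|\le 3d$. A \emph{contraction towards $E$} is a vector field
$$V=\lambda\,(R-\Psi),$$
where $\lambda\ge0$ is a $C^k$ function, $\lambda d$ is bounded, and $\supp\lambda$ is a complete subset of $\{d>0\}$.

Along a trajectory of $V$ we have $q'=-\lambda q$. So $q$ is only multiplied by positive scalars, and $d'=-\lambda d$. The same computation in $X/E_l$, $l\ge n$, shows that the flow is admissible. Since $s$ is positively homogeneous, $r'=\lambda(R-r)$. Thus $\|V\|\le3|d'|$ and $\|r'\|\le\zeta(r)|d'|$. For an arc of a trajectory with endpoints $x,x'$, in either order, this gives
\begin{equation}\label{arc}
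\text{length}\le 3|d(x)-d(x')|,\qquad \|r(x')-r(x)\|\le3\zeta(r(x))\ \text{ if }\ |d(x)-d(x')|\le2.
\end{equation}

We begin with four geometrical lemmas.

\begin{lem}\label{shrink}
Let $M$ be a domain, $C\subset M$ a closed set on which $d\le2$, and $N\supset C$ an open set contained in a complete set. Let $O$ be an open set containing $C\cap\{d=0\}$. There is a contraction towards $E$, supported in $N$, such that every trajectory which stays in $C$ for $0\le t\le1$ is in $O$ at time $1$.
\end{lem}
\begin{proof}
Put $O_1=O\cup(M\setminus C)$ and $O'=\{x:3d(x)<\varrho(x,M\setminus O_1)\}$. The set $O'$ is an open neighborhood of $\{d=0\}$. Take $\lambda$ supported in $N\cap\{d>0\}$, with $0\le\lambda d\le4$ everywhere and $\lambda d\ge3$ on $C\setminus O'$. In $C\setminus O'$ we have $d\le 2$ and $d'\le-3$, so a trajectory as in the statement meets $O'$. From then on it stays in $O_1$, by \eqref{arc}. It therefore ends in $O_1\cap C\subset O$.
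\end{proof}

The next lemma lifts a set off the subspace $E$, so that the direction of $q$ records the point we started from. It is a version of Klee's graph trick which requires no complemented subspaces.

\begin{lem}\label{lift}
Let $M$ be a domain with a gauge $\delta$. Let $K\subset M$ be closed, with $\Psi(K)\subset E$ and $\delta\ge h$ on $K$, where $0<h\le1$. Let $K_0,K'$ be disjoint closed subsets of $K$, and let $j:K\to\Sigma$ and $\kappa:K\to(0,\frac12]$ be continuous. Then there is an admissible diffeomorphism $m$ of $M$ which is the identity near $K_0$, is supported in $\{\varrho(\cdot,K)<5h\}$, moves no point more than $7h$, and satisfies, for all $x\in K$:
\begin{itemize}
\item[(a)] $\Psi m(x)\in E_{n+1}$, and $q(mx)$ is a nonnegative multiple of a vector $\xi$ with $\|\xi-j(x)\|\le\kappa(x)$;
\item[(b)] $d(mx)<2h$, and $d(mx)>h$ if $x\in K'$;
\item[(c)] $\varrho(x,mx)\le6d(mx)$ and $\|r(mx)-\Psi x\|\le5\zeta(\Psi x)$.
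\end{itemize}
\end{lem}
\begin{proof}
Let $N=\{d<2h,\ \varrho(\cdot,K)<5h\}$. Its closure is complete, because $\delta\ge h/2$ there. Extending $s\circ j$ and approximating it, we get a $C^k$ mapping $J:M\to E_{n+1}$ with $\|J\|\le3$ and $\|qJ-j\|<\kappa$ on $K$. Choose a slow $\mu\le h$ such that, if $x\in K$ and $\varrho(x,x')\le\mu(x)$, then
$$\|qJ(x')-j(x)\|<\kappa(x)\quad\text{and}\quad\|r(x')-\Psi x\|<\zeta(\Psi x).$$
Let $\beta$ be a $C^k$ function with $0\le\beta\le\mu/4$, supported in $N$, positive on $K'$ and zero near $K_0$. Let $e$ be the time-one map of $\beta J$. The trajectory of any $x$ stays in $\overline B(x,\mu(x))$ for $0\le t\le 1$. For $x\in K$, let $b$ be the integral of $\beta$ along it. By convexity, $q(ex)=b\xi$ with $\|\xi-j(x)\|\le\kappa(x)$. Hence $d(ex)\ge b/2$ and $\varrho(x,ex)\le3b\le6d(ex)$. Moreover $b>0$ if $x\in K'$, so the closed set $e(K')$ does not meet $\{d=0\}$.

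Apply Lemma \ref{shrink} to $N$, $C=\{d\le h,\ \varrho(\cdot,K)\le4h\}$ and $O=M\setminus e(K')$. Let $c$ be the time-one map, and put $m=c^{-1}\circ e$. Suppose that $x\in K'$ and $d(mx)\le h$. The trajectory from $mx$ to $ex$ then has length at most $3h$, so it lies in $C$. This gives $ex\in O$, which is false. All the other assertions follow from the properties of $e$, from \eqref{arc}, and from the fact that $c$ is supported in $N\cap\{d>0\}$.
\end{proof}

\begin{lem}\label{separate}
Let $M,K,K_0,h$ be as in Lemma \ref{lift}. Suppose that $K$ is homeomorphic to a closed subset of $X$, and that $\Psi$ is a closed embedding of some closed neighborhood $K_1$ of $K_0$ in $K$ into $X$. Then $K',j,\kappa$ can be chosen so that $\Psi:m(K)\to X$ is a closed embedding.
\end{lem}
\begin{proof}
Let $K'$ be the closure of $K\setminus K_1$ and let $j:K\to\Sigma$ be a closed embedding. Take a slow $\kappa_0\le\frac12$ on $Q$ such that, for $x,x'\in K$,
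$$\|j(x')-j(x)\|\le10\kappa_0(j(x))\ \Longrightarrow\ \varrho(x,x')<h,$$
and put $\kappa=\kappa_0\circ j$. It suffices to prove that a sequence $(x_i)$ in $K$ converges whenever $\Psi m(x_i)$ converges to some $z\in X$.

If $qz=0$, then $d(mx_i)\to0$. By (b) and (c), $x_i\in K_1$ for large $i$ and $\Psi x_i\to z$. So $(x_i)$ converges.

If $qz\ne0$, the unit vectors $\xi_i=q(mx_i)/d(mx_i)$ converge to some $\xi$, and $\|\xi_i-j(x_i)\|\le2\kappa(x_i)$ by (a). Since $\kappa_0$ is slow, $0.9\,\kappa_0(\xi)\le\kappa(x_i)\le1.1\,\kappa_0(\xi)$ for large $i$. Hence $\|j(x_i)-j(x_l)\|\le5\kappa_0(\xi)\le10\kappa(x_l)$ for large $i$ and $l$, and so $\varrho(x_i,x_l)<h$. Fix such an $l$. For large $i$ the points $mx_i$ lie in $\overline B(x_l,8h)$, which $\Psi$ maps isometrically onto a closed ball of $X$. Therefore $(mx_i)$ converges, and so does $(x_i)$.
\end{proof}

\begin{lem}\label{move}
Let $K_0\subset K$ be closed subsets of $E$. Let $\varphi:K\to E$ be continuous, with $\varphi(y)=y$ on $K_0$, and let $\eta:X\to(0,\infty)$ be continuous. There is an admissible diffeomorphism $e$ of $X$, equal to the identity near $K_0$, such that
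$$\|e(y)-\varphi(y)\|<\eta(\varphi(y))\quad\text{for all }y\in K.$$
\end{lem}
\begin{proof}
Write $\eta_y=\eta(\varphi(y))$. Take a slow $\zeta$ on $E$ with $\zeta\le\eta/100$ on $E$ and $\zeta(y)\le\eta_y/100$ for $y\in K$. Let $j:K\to\Sigma$ be a closed embedding. By the extension theorems there are continuous mappings $u:Q\setminus\{0\}\to E$ and $w:Q\setminus\{0\}\to(0,\infty)$, constant on rays, with
$$u(j(y))=\varphi(y)-y,\qquad w(j(y))=\eta_y/20.$$
Choose a continuous $\kappa:K\to(0,\frac12]$ such that $\|\xi-j(y)\|\le\kappa(y)$ implies $\|u(\xi)-u(j(y))\|\le\eta_y/10$ and $w(\xi)\le\eta_y/10$. Let $K'=\{y\in K:\|\varphi(y)-y\|\ge\eta_y/10\}$, and let $m$ be given by Lemma \ref{lift} for $M=X$ and $\delta=h=1$. For $y\in K$ put $y_1=m(y)$. Then $\|r(y_1)-y\|\le\eta_y/20$.

Next we move the lifted set parallel to $E$. Let $\widetilde u:X\setminus E\to E$ be of class $C^k$ with $\|\widetilde u-u\circ q\|<w\circ q$. Let $\beta:X\to[0,1]$ be of class $C^k$, equal to $0$ on $\{d\le\frac12\}$ and to $1$ on $\{d\ge1\}$. The field $\beta\widetilde u$ is tangent to the cosets of $E$ and bounded on each of them, so it is complete. Let $T$ be its time-one map and $y_2=T(y_1)$. If $q(y_1)\ne0$, then $y_2-y_1$ is within $w(qy_1)\le\eta_y/10$ of $b\,u(qy_1)$ for some $b\in[0,1]$, and $b=1$ when $y\in K'$. If $q(y_1)=0$, then $y_2=y_1$ and $y\notin K'$. In both cases
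$$\|(y_2-y_1)-(\varphi(y)-y)\|\le\tfrac3{10}\eta_y.$$
Since $r(y_2)-r(y_1)=y_2-y_1$, we obtain $\|r(y_2)-\varphi(y)\|\le0.35\,\eta_y$. Also $d(y_2)<2$.

Finally, apply Lemma \ref{shrink} to $C=\{d\le2\}$, $N=X$ and $O=\{d<\zeta\circ r\}$. Let $c$ be the time-one map and $y_3=c(y_2)\in O$. Within distance $\eta_y$ of $\varphi(y)$ we have $\zeta\le\eta_y/50$. So \eqref{arc} gives $\|r(y_3)-r(y_2)\|\le0.06\,\eta_y$, and then $\|y_3-r(y_3)\|\le2d(y_3)\le0.04\,\eta_y$. Thus $e=c\circ T\circ m$ is as required, since $c$ and $T$ are the identity near $E$.
\end{proof}

\medskip

The plan of the proof of Theorem \ref{main} is the following. We first show that a domain over $X$ is diffeomorphic to an open subset of $X$ which depends only on its topology (Proposition \ref{model}). Applied to charts, this yields product structures with small fibres. We use them to make every parallelizable manifold into a domain over $X$, and then apply Proposition \ref{model} once more.

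\begin{prop}\label{model}
Let $s_1$ be a continuous, positively homogeneous right inverse of the quotient mapping $q_1:X\to X/E_1$, and let $\pi=I-s_1\circ q_1:X\to E_1$. Let $M$ be a domain over $X$, and let $\sigma$ be a homeomorphism from a relatively open subset $U$ of $E_1$ onto $M$. Put
$$\Omega=\pi^{-1}(U),\qquad p=\sigma\circ\pi:\Omega\to M.$$
Then, for every open cover $\mathcal W$ of $M$, there is a $C^k$ diffeomorphism $\Phi:\Omega\to M$ which is $\mathcal W$-close to $p$.
\end{prop}

The proof occupies the next three steps. Write $\theta=\sigma^{-1}$, $a_n=1-2^{-n}$, and $d_n(x)=\dist(\Psi x,E_n)$, both on $M$ and on $\Omega$.

\medskip

\noindent$\diamond$ \textbf{Tame sets and cores.} Let $\tau(x)=1/\min\{1,\dist(\theta x,E_1\setminus U)\}$. Choose a gauge $\delta$ on $M$ such that each $\overline B(x,50\delta(x))$ lies in a member of $\mathcal W$ and $\tau$ oscillates at most $\frac12$ on it. Put $\nu=\tau-\log\delta$.

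The closed sets $P_n=\{x\in M:d_n(x)\le a_n\delta(x)\}$ satisfy $P_n\subset\inte P_{n+1}$, and they cover $M$. Let $t=\sum_n\beta_n$, where $\beta_n:M\to[0,1]$ is continuous, equals $0$ on $P_n$, and equals $1$ off $P_{n+1}$. Then $t$ is continuous, and it is bounded on a set if and only if that set is contained in some $P_n$.

On $\Omega$ put $\nu'=(\nu+t)\circ p$. The sublevel sets of $\nu'$ are closed in $X$, because $\tau\circ p$ is bounded on them. Choose a gauge $\delta'$ on $\Omega$ such that
\begin{equation}\label{gauge}
\varrho(y,y')\le3\delta'(y)\ \Longrightarrow\ |\nu'(y')-\nu'(y)|\le1\ \text{ and }\ \varrho(py,py')\le\delta(py).
\end{equation}

Let $(Y,\delta_Y,\nu_Y)$ stand for either $(M,\delta,\nu)$ or $(\Omega,\delta',\nu')$. In both cases the sublevel sets of $\nu_Y$ are complete, and $|\nu_Y(x')-\nu_Y(x)|\le1$ when $\varrho(x,x')\le3\delta_Y(x)$. Define
$$A_Y(n)=\{d_n\le a_n\delta_Y,\ \nu_Y\le n\},\qquad K_Y(n)=\{d_n=0,\ \nu_Y\le n+1\}.$$
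The sets $A_Y(n)$ are closed, they increase, and their interiors cover $Y$. A subset of $Y$ is \emph{tame} if it is contained in some $A_Y(n)$. A \emph{core} is a closed subset of some $K_Y(n)$. Every core has a tame open neighborhood.

\begin{fact}\label{compress}
For every open $O\supset K_Y(n)$ there is a contraction of $Y$ towards $E_n$, supported in $A_Y(n+2)\cap\{d_n<\delta_Y\}$, whose time-one map carries $A_Y(n)$ into $O$.
\end{fact}
\begin{proof}
Apply Lemma \ref{shrink} to
$$C=\{d_n\le a_n\delta_Y,\ \nu_Y\le n+1\},\qquad N=\{d_n<a_{n+1}\delta_Y,\ \nu_Y<n+2\}.$$
Consider a forward trajectory starting at $x\in A_Y(n)$. Its length is at most $3\delta_Y(x)$, so $\nu_Y\le n+1$ along it. While $d_n$ decreases by an amount $\Delta$, the gauge decreases by at most $3\Delta/100$, so the inequality $d_n\le a_n\delta_Y$ persists. Thus the trajectory stays in $C$.
\end{proof}

\noindent$\diamond$ \textbf{Partial diffeomorphisms.} Let $g$ be an admissible diffeomorphism of $X$ and let $0<a<1$. On the open set
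$$\{y\in\Omega:\|g(y)-\Psi p(y)\|<a\,\delta(py)\}$$
define $G(y)$ to be the point of $B(py,\delta(py))$ with $\Psi G(y)=g(y)$. Locally $G$ is the composition of $g$ with a local inverse of $\Psi$, and $G$ is injective because $g$ is. So $G$ is a $C^k$ diffeomorphism onto an open subset of $M$. We call $G$ the \emph{link} given by $(g,a)$.

We shall need two remarks. Suppose that $x\in M$, $y\in\Omega$ and $\varrho(x,py)\le a\delta(py)$, with $a<1$ fixed.
\begin{itemize}
\item[(R1)] If $\nu'(y)$ stays bounded, so does $\nu(x)$, because $\nu(x)\le\nu(py)+1$.
\item[(R2)] If $x$ stays in a core of $M$, then $\nu'(y)$ stays bounded. Indeed, $\nu(py)\le\nu(x)+1$. If $d_n(x)=0$, then $d_n(py)\le a\delta(py)$, so $py\in P_l$ for any $l\ge n$ with $a_l\ge a$.
\end{itemize}

\begin{fact}\label{closed}
Let $F$ be a link or the inverse of a link. If $S\subset\dom F$ is a closed tame set, then $F(S)$ is closed. If $S$ is a core, so is $F(S)$.
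\end{fact}
\begin{proof}
Let $G$ be given by $(g,a)$. If $S\subset\Omega$, then $S$ is closed in $X$. If $y_i\in S$ and $G(y_i)\to x$, then $y_i\to g^{-1}(\Psi x)\in S$, so $x\in G(S)$. Now let $S\subset M$, and suppose that $G(y_i)\in S$ and $y_i\to y\in\Omega$. Then $y$ lies in the domain of the link $G'$ given by $(g,\frac{1+a}2)$, and $G'(y)\in S\subset\im G$. As $G'$ is injective and extends $G$, we get $y\in G^{-1}(S)$. The assertion on cores now follows from the admissibility of $g$, together with (R1) and (R2).
\end{proof}

\begin{fact}\label{extend}
Let $G$ be a link.
\begin{enumerate}
\item Let $L$ be a core of $\Omega$ and $L_0$ a closed subset of $L\cap\dom G$ which is closed in $\Omega$. There is a link $G'$ with $L\subset\dom G'$ and $G'=G$ near $L_0$.
\item Let $K$ be a core of $M$ and $K_0$ a subset of $K\cap\im G$ which is closed in $M$. There are a link $G'$ and a $C^k$ diffeomorphism $m$ of $M$ such that $m(K)$ is a core contained in $\im G'$, and $G'^{-1}\circ m=G^{-1}$ near $K_0$. Moreover, $m$ has tame support and $\varrho(x,mx)\le\delta(x)$ for all $x$.
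\end{enumerate}
\end{fact}
\begin{proof}
Let $G$ be given by $(g,a)$.

(1) Take $l$ so large that $L\subset E_l$, $g(E_l)=E_l$ and $p(L)\subset P_l$, and fix $b$ with $\max\{a,a_l\}<b<1$. By the Bartle--Graves theorem there is a continuous $R_l:X\to E_l$ with $\|R_lz-z\|\le(b/a_l)\dist(z,E_l)$. Let $\chi:L\to[0,1]$ be continuous, equal to $1$ on $L_0$, and supported in $\dom G$. Define
$$\varphi(y)=\chi(y)g(y)+(1-\chi(y))R_l\Psi p(y)\in E_l.$$
Then $\varphi=g$ on $L_0$ and $\|\varphi(y)-\Psi p(y)\|\le b\delta(py)$. Since $\nu'$ is bounded on $L$, there is a constant $\eta>0$ with $\eta\le\frac{1-b}2\,\delta\circ p$ on $L$. Apply Lemma \ref{move} to the closed subsets $g(L_0)\subset g(L)$ of $E_l$, the mapping $\varphi\circ g^{-1}$, and $\eta$. If $e$ is the resulting diffeomorphism, the link given by $(e\circ g,\frac{1+b}2)$ is as required.

(2) Let $K_1\subset\im G$ be a closed neighborhood of $K_0$ in $K$. By Fact \ref{closed}, $G^{-1}(K_1)$ is a core, hence closed in $X$. So $\Psi=g\circ G^{-1}$ is a closed embedding on $K_1$. On $K$ the function $\tau$ is bounded and $\delta$ is bounded away from zero; in particular $\theta(K)$ is closed in $X$. Apply Lemma \ref{separate} with $100h\le\inf_K\delta$. We get a diffeomorphism $m$, equal to the identity near $K_0$, with tame support and with $\varrho(x,mx)\le\delta(x)$. The set $K^*=m(K)$ is a core which contains $K_0$, and $\Psi$ is a closed embedding on it. Take $l$ with $\Psi(K^*)\subset E_l$ and $g(E_l)=E_l$.

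Let $\chi:K^*\to[0,1]$ be continuous, equal to $1$ on $K_0$, and supported in $\im G$. For $x\in K^*\cap\im G$ put $y=G^{-1}(x)\in E_l$. In the flat ball around $py$, let $z(x)$ be the point over $(1-\chi(x))\Psi x+\chi(x)\Psi p(y)$, and define
$$\varphi(x)=\theta(z(x))+\chi(x)(y-\pi y).$$
For the remaining $x\in K^*$ put $z(x)=x$ and $\varphi(x)=\theta(x)$. Then $\varphi:K^*\to E_l$ is continuous and $\varphi=G^{-1}$ on $K_0$. By the homogeneity of $s_1$, we have $\varphi(x)\in\Omega$ and $p\varphi(x)=z(x)$. For $x\in K^*\cap\im G$ we have $\varrho(x,z(x))\le\chi(x)a\delta(py)$ and, since $\delta$ is slow, $\delta(z(x))\ge\chi(x)\delta(py)$. Hence
$$\varrho(x,p\varphi(x))\le a\,\delta(p\varphi(x))\quad\text{for all }x\in K^*.$$
By (R2), $\varphi(K^*)$ lies in a sublevel set $S$ of $\nu'$, which is closed in $X$. Fix $b\in(a,1)$ and put $\gamma=(b-a)/2$. There is a continuous $\eta>0$ on $X$ such that, if $y\in S$ and $\|y'-y\|<\eta(y)$, then $y'\in\Omega$ and $\varrho(py,py')<\gamma\delta(py)$.

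The mapping $i=g^{-1}\circ\Psi$ is a closed embedding of $K^*$ into $E_l$, and $\varphi=i$ on $K_0$. Apply Lemma \ref{move} to $i(K_0)\subset i(K^*)$, the mapping $\varphi\circ i^{-1}$, and $\eta$. Let $e$ be the resulting diffeomorphism, and $G'$ the link given by $(g\circ e^{-1},b)$. For $x\in K^*$, the point $y'=e(i(x))$ lies in $\Omega$ and satisfies $ge^{-1}(y')=\Psi x$. Also
$$\varrho(x,py')<(a+\gamma)\,\delta(z(x))\le b\,(1-\tfrac{\gamma}{100})\,\delta(z(x))\le b\,\delta(py').$$
So $y'\in\dom G'$ and $G'(y')=x$. Finally, $e$ is the identity near $G^{-1}(K_0)$, so $G'=G$ there.
\end{proof}

\noindent$\diamond$ \textbf{The back-and-forth construction.} Let $Y_j=\Omega$ for $j$ odd and $Y_j=M$ for $j$ even. We choose inductively integers $n_1<n_2<\cdots$, and write $A_j=A_{Y_j}(n_j)$ and $K_j=K_{Y_j}(n_j)$. Together with them we choose diffeomorphisms $m_j$ of $Y_j$, mappings $F_j$, and sets $S_j,O_j\subset Y_{j+1}$, as follows.
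\begin{itemize}
\item[(i)] For $j$ odd, $F_j$ is a link and $m_j$ is the identity. For $j$ even, $F_j$ is the inverse of a link, and $m_j$ has tame support and moves each $x$ at most $\delta(x)$. In both cases $m_j(K_j)$ is a core contained in $\dom F_j$, so $L_j=F_jm_j(K_j)$ is a core.
\item[(ii)] $S_j$ is closed, $O_j$ is open, and $L_j\subset\inte S_j\subset S_j\subset O_j\subset\im F_j$. The sets $O_j$ and $F_j^{-1}(O_j)$ are tame.
\item[(iii)] $d_{n_{j+1}}=0$ on $L_j$, and $O_j\subset A_{j+1}$. The set $A_{j+2}$ contains $A_{Y_j}(n_j+2)$, $\supp m_j$ and $F_j^{-1}(O_j)$.
\item[(iv)] $F_{j+1}m_{j+1}=F_j^{-1}$ on an open neighborhood $N_{j+1}$ of $K_{j+1}\cap S_j$.
\end{itemize}
To start, take $n_1=1$ and apply Fact \ref{extend}(1) to any link, with $L=K_1$ and $L_0=\emptyset$. Once $F_j$ and $m_j$ are known, (ii) can be met because cores have tame neighborhoods. We then take $n_{j+1}$ large enough for (iii), and obtain $F_{j+1}$ and $m_{j+1}$ from Fact \ref{extend}, applied to $K_{j+1}$ and $K_{j+1}\cap S_j$.

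Define the open neighborhood
$$T_j=\{y\in Y_{j+1}:3\varrho(y,L_j)<\varrho(y,Y_{j+1}\setminus S_j)\}\subset S_j$$
of $L_j$. By Fact \ref{compress} there is a contraction $V_j$ of $Y_j$ towards $E_{n_j}$ whose time-one map $c_j$ satisfies
\begin{equation}\label{cj}
c_j(A_j)\subset(F_jm_j)^{-1}(T_j)\cap\big(N_j\cup(Y_j\setminus S_{j-1})\big).
\end{equation}
Indeed, the set on the right is an open neighborhood of $K_j$; for $j=1$ we take $S_0=N_1=\emptyset$. Put $f_j=F_jm_jc_j$. This mapping is of class $C^k$ near $A_j$, and $f_j(A_j)\subset T_j\subset A_{j+1}$.

Let $\chi_j:Y_{j+1}\to[0,1]$ be a $C^k$ function, equal to $1$ on $S_j$ and supported in $O_j$. Let $\psi_j$ be the time-one map of $\chi_jV_{j+1}$. By Fact \ref{closed} the set $F_j^{-1}(\supp\chi_j)$ is closed. So $F_j^{-1}\psi_jF_j$ extends by the identity to a $C^k$ diffeomorphism $v_j$ of $Y_j$. Put $u_j=v_jm_jc_j$. By (iii), $u_j$ is the identity off $A_{j+2}$.

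\begin{fact}\label{ladder}
$f_{j+1}\circ f_j=u_j$ on $A_j$.
\end{fact}
\begin{proof}
Let $x\in A_j$ and $y=f_j(x)\in T_j$. By \eqref{arc} and (iii), the forward $V_{j+1}$-trajectory of $y$ has length at most $3d_{n_{j+1}}(y)\le3\varrho(y,L_j)$. It therefore stays in $S_j$, and $c_{j+1}(y)=\psi_j(y)\in S_j$. Since $y\in A_{j+1}$, \eqref{cj} shows that $c_{j+1}(y)\in N_{j+1}$. By (iv), $f_{j+1}(y)=F_j^{-1}\psi_j(y)=u_j(x)$.
\end{proof}

Define diffeomorphisms $\alpha_j$ of $Y_j$ by $\alpha_1=\mathrm{id}$, $\alpha_2=\mathrm{id}$ and $\alpha_{j+2}=u_j\alpha_j$. Each $\alpha_j$ is the identity off $A_j$, so $\alpha_j(A_j)=A_j$. Hence
$$\Phi_j=\alpha_{j+1}^{-1}f_j\alpha_j$$
is of class $C^k$ near $A_j$ and maps $A_j$ into $A_{j+1}$. By Fact \ref{ladder}, $\Phi_{j+1}\Phi_j=\mathrm{id}$ on $A_j$. It follows that $\Phi_{j+2}=\Phi_{j+2}\Phi_{j+1}\Phi_j=\Phi_j$ on $A_j$. So the $\Phi_j$ with $j$ odd define a $C^k$ mapping $\Phi:\Omega\to M$, and those with $j$ even define its $C^k$ inverse.

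It remains to compare $\Phi$ with $p$. Let $y\in\Omega$, and put $x_j=y$ for $j$ odd and $x_j=\Phi(y)$ for $j$ even. Take the least $j$ with $x_j\in A_j$. Then $\alpha_{j+1}(x_{j+1})=f_j\alpha_j(x_j)$. By minimality, $\alpha_{j-2}$ fixes $x_j$ and $\alpha_{j-1}$ fixes $x_{j+1}$, where mappings with index less than $1$ are understood to be the identity. Therefore
\begin{equation}\label{three}
u_{j-1}(x_{j+1})=f_j\big(u_{j-2}(x_j)\big).
\end{equation}

Call $z,z'\in M$ \emph{adjacent} if $\varrho(z,z')\le3\max\{\delta(z),\delta(z')\}$, and regard points of $\Omega$ as points of $M$ by means of $p$. Each of the mappings $c_i$, $\psi_i$, $m_i$, $F_i$, $F_i^{-1}$ takes a point to an adjacent one. For $c_i$ and $\psi_i$ this follows from \eqref{arc}, \eqref{gauge} and the support condition in Fact \ref{compress}. Now $u_i$ consists of at most five such steps, and $f_i$ of three. So, by \eqref{three}, $p(y)$ and $\Phi(y)$ are joined by a chain of at most $13$ steps between adjacent points. For adjacent points we have $\varrho(z,z')\le3.1\,\delta(z)$ and $\delta(z')\le1.031\,\delta(z)$. Consequently
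$$\varrho(py,\Phi y)\le100\,(1.031^{13}-1)\,\delta(py)<50\,\delta(py),$$
and $\Phi$ is $\mathcal W$-close to $p$. Proposition \ref{model} is proved. \hfill$\Box$

\medskip

\noindent$\diamond$ \textbf{Parallelizable manifolds are domains over $X$.} We first deduce a smooth analogue of the stability theorem of Anderson and Schori \cite{AS}.

\begin{fact}\label{product}
Let $W$ be an open subset of $X$, $\mathcal W$ an open cover of $W$, and $l\in\mathbb N$. There are an open subset $W_0$ of a closed subspace of $X$ and a $C^k$ diffeomorphism $\Phi:W_0\times\R^l\to W$ such that each set $\Phi(\{z\}\times\R^l)$ lies in a member of $\mathcal W$.
\end{fact}
\begin{proof}
Let $P$ be a bounded linear projection of $X$ of rank $l$ which vanishes on $E_1$. Let $s$ be a continuous, positively homogeneous right inverse of $q_1$. The formula $s_1(q_1y)=s(q_1(y-Py))+Py$ defines another one, and the corresponding retraction satisfies $\pi(y)=\pi(y-Py)$. By (T1), $W$ is homeomorphic to an open subset $U$ of $E_1$. In Proposition \ref{model} we then have $\Omega=(\Omega\cap\ker P)\oplus P(X)$, and $p$ is constant on the cosets of $P(X)$. Apply the proposition to a star refinement of $\mathcal W$.
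\end{proof}

\begin{fact}\label{cutoff}
Let $W$ be an open subset of $X$, let $A,B$ be disjoint relatively closed subsets of $W$, let $\mathcal W$ be an open cover of $W$, and let $\varepsilon:W\to(0,\infty)$ be continuous. There are a $C^k$ open embedding $\Theta:W\to W$ and a $C^k$ function $\chi:\Theta(W)\to[0,1]$ such that $\Theta$ is $\mathcal W$-close to the identity, $\Theta$ is the identity on $A\cup B$, and
$$\chi=0\ \text{ on }A,\qquad\chi=1\ \text{ on }B,\qquad\|D\chi\|<\varepsilon\ \text{ on }\Theta(W).$$
\end{fact}
\begin{proof}
Let $\beta_0:W\to[0,1]$ be continuous, equal to $0$ on $A$ and to $1$ on $B$. By Fact \ref{product} we may identify $W$ with $W_0\times\mathbb C^2$ in such a way that each fibre $\{z\}\times\mathbb C^2$ lies in a member of $\mathcal W$, and $\beta_0$ oscillates less than $0.1$ on it. Choose a $C^k$ function $\beta$ on $W_0$ within $0.1$ of $\beta_0(\cdot,0)$. Then $\beta(z)<0.2$ if the fibre over $z$ meets $A$, and $\beta(z)>0.8$ if it meets $B$. Let $b:W_0\to[0,1]$ be of class $C^k$, equal to $1$ where $0.3\le\beta\le0.7$, and equal to $0$ where $\beta\le0.2$ or $\beta\ge0.8$. For a $C^k$ function $\Lambda:W_0\to[50,\infty)$, to be chosen below, define
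$$\Theta(z,w)=\Big(z,\ b(z)\big(e^{i\Lambda(z)\beta(z)},e^{i\Lambda(z)}\big)+\frac{w}{\sqrt{1+4b(z)|w|^2}}\Big).$$
This is a $C^k$ open embedding which maps each fibre into itself, and it is the identity on $A\cup B$.

Let $(z,w_1,w_2)$ be a point of $\Theta(W)$ with $0.3<\beta(z)<0.7$. Then $w_1$ and $w_2$ are within $\frac12$ of $e^{i\Lambda\beta}$ and $e^{i\Lambda}$ respectively. So they have unique arguments $\vartheta_1$ and $\vartheta_2$ within $\pi/6$ of $\Lambda(z)\beta(z)$ and $\Lambda(z)$. Locally $\vartheta_l$ is a branch of $\arg w_l$, and therefore $|d\vartheta_l|\le2|dw_l|$, whatever $\Lambda$ is. Also $|\vartheta_1/\vartheta_2-\beta(z)|<0.05$.

Fix a $C^\infty$ function $\gamma:\R\to[0,1]$ which is $0$ on $(-\infty,0.4]$ and $1$ on $[0.6,\infty)$. On $\Theta(W)$ put $\chi=\gamma(\vartheta_1/\vartheta_2)$ where $0.3<\beta<0.7$, $\chi=0$ where $\beta<0.35$, and $\chi=1$ where $\beta>0.65$. These definitions agree on the overlaps. The differential $d\chi$ vanishes unless $|w|\le2$, and
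$$|d\chi|\le\frac{4\|\gamma'\|_\infty}{\Lambda(z)-1}\,|dw|.$$
The ball $\{|w|\le2\}$ is compact. So, in terms of the original norm on $W$, the quotient $\|Dw\|/\varepsilon$ is bounded on $\{z\}\times\{|w|\le2\}$, locally uniformly in $z$. A sufficiently large function $\Lambda$ thus gives $\|D\chi\|<\varepsilon$.
\end{proof}

\begin{fact}\label{etale}
Every parallelizable $C^k$ manifold $M$ modelled on $X$ admits a $C^k$ local diffeomorphism $\Psi:M\to X$.
\end{fact}
\begin{proof}
Let $\omega_x:T_xM\to X$ be a continuous trivialization, and fix a compatible metric $\operatorname{d}$ on $M$. Each point has a neighborhood in a chart on which some mapping $g$, affine in the chart, satisfies
\begin{equation}\label{local}
\|g(x)\|\le1,\qquad\|Dg(x)\,\omega_x^{-1}-I\|\le\tfrac12.
\end{equation}
By Stone's theorem these neighborhoods have a refinement which is both locally finite and $\sigma$-discrete. So $M$ has a locally finite open cover $(U_n)_{n\ge1}$, where each $U_n$ is a disjoint union of chart domains and carries a $C^k$ mapping $g_n$ satisfying \eqref{local}. Take closed sets $C_n$ covering $M$ and open sets $U_n'$ with $C_n\subset U_n'\subset\overline{U_n'}\subset U_n$. Take also a $1$-Lipschitz function $\mu:M\to(0,1]$ such that each ball of center $x$ and radius $\mu(x)$ meets only finitely many $U_n$.

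Put $W_0=M$. Given the open set $W_{n-1}$, intersect it with each of the chart domains forming $U_n$. Apply Fact \ref{cutoff} to each such intersection $W$, with $A=W\setminus U_n'$ and $B=W\cap C_n$, and extend the results by the identity and by zero. We obtain a $C^k$ open embedding $\Theta_n:W_{n-1}\to W_{n-1}$, whose image we call $W_n$, and a $C^k$ function $\chi_n:W_n\to[0,1]$. We can arrange that
\begin{gather*}
\Theta_n=\mathrm{id}\ \text{ and }\ \chi_n=0\ \text{ off }U_n',\qquad\chi_n=1\ \text{ on }W_n\cap C_n,\\
\operatorname{d}(\Theta_nx,x)\le2^{-n-2}\mu(x),\qquad\|D\chi_n(x)\,\omega_x^{-1}\|\le2^{-n-3}.
\end{gather*}
Since $\prod_n(1+2^{-n-2})<1.3$, the composition $\Theta_n\circ\dots\circ\Theta_1$ moves each $x$ at most $0.3\,\mu(x)$. So the successive images of the points within $\mu(x)/3$ of $x$ all stay in the ball of center $x$ and radius $\mu(x)$. On that ball, all but finitely many $\Theta_n$ are the identity. The compositions are therefore locally eventually constant. Their limit $\Theta$ is a $C^k$ local diffeomorphism of $M$ onto an open set $W_\infty\subset\bigcap_nW_n$.

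On $W_\infty$ the functions $\phi_n=\chi_n\prod_{i<n}(1-\chi_i)$ form a locally finite partition of unity subordinate to $(U_n)$. Regarding the $\phi_n$ as polynomials in the $\chi_i$, we have $\sum_n|\partial\phi_n/\partial\chi_i|\le2$ for each $i$. Hence
$$\sum_n\|D\phi_n(x)\,\omega_x^{-1}\|\le2\sum_i2^{-i-3}=\tfrac14.$$
By \eqref{local}, the mapping $G=\sum_n\phi_ng_n$ satisfies $\|DG(x)\,\omega_x^{-1}-I\|\le\frac34$ on $W_\infty$. So $G$ is a local diffeomorphism, and we may take $\Psi=G\circ\Theta$.
\end{proof}

\noindent$\diamond$ \textbf{End of the proof.} By Fact \ref{etale}, $M$ and $N$ are domains over $X$. By (T1) and (T2) there is a homeomorphism $\sigma$ from an open subset $U$ of $E_1$ onto $M$. Proposition \ref{model} shows that $M$ is $C^k$ diffeomorphic to the open set $\Omega=\pi^{-1}(U)$. This proves (1).

Let $h:M\to N$ be a homeomorphism, and let $\mathcal V'$ be a star refinement of $\mathcal V$. Apply Proposition \ref{model} to $\sigma$ and to $h\circ\sigma$. Both applications involve the same set $\Omega$. We get $C^k$ diffeomorphisms $\Phi_M:\Omega\to M$ and $\Phi_N:\Omega\to N$ such that $h\circ\Phi_M$ and $\Phi_N$ are both $\mathcal V'$-close to $h\circ p$. Then $\Phi_N\circ\Phi_M^{-1}$ is $\mathcal V$-close to $h$, which proves (3).

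Finally, by (T2) a homotopy equivalence $M\to N$ is homotopic to a homeomorphism $h$. By (1) we may regard $N$ as an open subset of $X$. Apply (3) to a cover of $N$ by convex open sets. The resulting diffeomorphism is joined to $h$ by the straight line homotopy. This proves (2), and completes the proof of Theorem \ref{main}. \hfill$\Box$

\begin{rem}
The biorthogonal system was used only to produce the subspaces in \eqref{chain}, so Theorem \ref{main} holds whenever $X$ has $C^k$ partitions of unity and such a chain of infinite-dimensional subspaces with infinite-dimensional quotients. We do not know whether this last condition can be dropped. We have also left open the classification of manifolds which are not parallelizable, where one expects the tangential homotopy type to be a complete invariant.

The approximation theorem of \cite{AJ}, with a variable error, can be read off from Fact \ref{product}, and by Theorem \ref{main}(1) it holds on $M$. Given continuous $f:M\to\R^l$ and $\varepsilon:M\to(0,\infty)$, identify $M$ with $W_0\times\R^l$ so that on each fibre the oscillation of $f$ is at most $\frac13\inf\varepsilon$, and $\sup\varepsilon\le2\inf\varepsilon$. Take $C^k$ mappings $f_0$ and $\varepsilon_0$ on $W_0$ with $|f_0-f(\cdot,0)|\le\varepsilon(\cdot,0)/6$ and $0<\varepsilon_0\le\varepsilon(\cdot,0)/6$. Then
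$$g(z,w)=f_0(z)+\varepsilon_0(z)\,w/\sqrt{1+|w|^2}$$
has no critical points, and $|g-f|\le\varepsilon$.
\end{rem}

\end{document}
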